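\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\mathfrak{tr}}
\newcommand{\qtr}{\mathfrak{qtr}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Tr}{\mathbf{Tr}}
\newcommand{\QTr}{\mathbf{QTr}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Koszulity of the Yang-Baxter algebras of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

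\maketitle

\begin{abstract}
The Yang-Baxter equations of a Coxeter group $W$ define quadratic Lie algebras $\tr_W$, $\qtr_W$ and groups $\Tr_W$, $\QTr_W$. For the symmetric groups, Bartholdi, Enriquez, Etingof and Rains proved that both enveloping algebras are Koszul and found their Hilbert series.

We prove that $U(\tr_W)$ is Koszul over any field for every finite or affine Coxeter group, every Coxeter group of rank three, and every Coxeter group built from these by products and parabolic amalgams. For finite $W$, its Hilbert series is given by a count of reflection subgroups.

For finite $W$, we show that the corresponding theorem for $U(\qtr_W)$ holds if and only if all factors of $W$ are of type $A$, $B$ or $I_2(m)$.

In all these positive cases, we deduce the integral lower central series quotients of the groups.
\end{abstract}

\section{Introduction}

We study the Lie algebras and groups whose defining relations are the Yang-Baxter equations of a root system.

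Let $(W,S)$ be a Coxeter system of finite rank, with root system $\Phi$. Suppose that a plane meets $\Phi$ in a finite root system of rank two, and let $\beta_1,\dots,\beta_m$ be any positive system of it, listed in angular order. The associated classical and quantum Yang-Baxter equations are
\begin{gather}
\sum_{i<j}[r_{\beta_i},r_{\beta_j}]=0,\label{cyb}\\
R_{\beta_1}R_{\beta_2}\cdots R_{\beta_m}=R_{\beta_m}\cdots R_{\beta_2}R_{\beta_1}.\label{qyb}
\end{gather}
The quasitriangular Lie algebra $\qtr_W$ has generators $r_\alpha$, $\alpha\in\Phi$, and all the relations \eqref{cyb}. The triangular Lie algebra $\tr_W$ is its quotient by $r_{-\alpha}=-r_\alpha$. In the same way, the equations \eqref{qyb} define a group $\QTr_W$, and $\Tr_W$ is its quotient by $R_{-\alpha}=R_\alpha^{-1}$.

For $W=S_n$ these are the objects of \cite{BEER}. In type $\widetilde A_{n-1}$ one gets the Yang-Baxter equations with an integer spectral parameter. The group $\QTr_W$ is the pure virtual Artin group of $W$, by \cite[Theorem 2.6]{BPT}.

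Theorem 3.1 of \cite{BEER} says that $U(\tr_W)$ and $U(\qtr_W)$ are Koszul for $W=S_n$, and gives their Hilbert series. We extend it as follows.

1. The algebra $U(\tr_W)$ is Koszul over any field for all finite and all affine Coxeter groups, and for a large class of indefinite ones (Theorem \ref{main}). In the finite and affine cases it is a flat deformation of a partially commutative algebra, which gives a monomial basis. We compute the Hilbert series for every finite $W$.

2. For finite $W$, the quasitriangular half of the theorem holds exactly when all irreducible factors of $W$ are of type $A$, $B$ or $I_2(m)$. In every other case $\qtr_W$ has cohomology in degree $\rk W+1$ (Theorem \ref{mainq}).

3. In the positive cases of 1 and 2, the Lie algebra, taken over $\ZZ$, is torsion-free and is the associated graded of the lower central series of the group (Theorem \ref{lcs}).

The closest earlier work is that of Laugwitz \cite{La}. He proved Koszulity in the triangular case for the series $B_n$ and $D_n$, using the algebras of Bazlov and Berenstein \cite{BB}. In type $B_n$ those algebras have more relations than $U(\tr_W)$; the set-up of Section 2 covers both versions. Our proof for finite and affine groups is uniform and does not use the classification. For $W=S_n$, the rational form of result 3 is due to P.~Lee \cite{L}, whose method of lifting syzygies we follow. The reflection subgroups counted by our Hilbert series are the almost parabolic subgroups of Gavazzi \cite{Ga}, who used them to build classifying spaces for $\QTr_W$. For a commutative analogue of the Koszulity problem, see \cite{LMMP}.

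\begin{remark}
Two things are not settled here. We do not prove that $U(\tr_W)$ is Koszul for every Coxeter group; the first missing cases have rank four. In types $D,E,F,H$ we show that $U(\qtr_W)$ is not Koszul with the expected Hilbert series, but we do not exclude that it is Koszul with a different one.
\end{remark}

\section{Lie algebras and groups attached to a root system}

\subsection{Subsystems}
Let $E$ be the geometric representation of $W$, with the form $(\alpha_s,\alpha_{s'})=-\cos(\pi/m_{ss'})$, so that all roots are unit vectors. We use \cite{Hu} for standard facts on root systems.

A \emph{subsystem} is a finite set $\Psi\subset\Phi$ which spans a positive definite subspace and is stable under the reflections in its elements. It is the root system of a finite reflection group $W_\Psi$, and its rank is $\dim\Span\Psi$. The empty subsystem has rank $0$. We call $\Psi$ \emph{parabolic} if $\Psi=\Phi\cap\Span\Psi$.

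\subsection{The choice of relations}
Fix a $W$-stable set $\cD$ of subsystems of rank two which contains all the parabolic ones. From now on, \eqref{cyb} and \eqref{qyb} are imposed for all positive systems of all members of $\cD$.

The \emph{standard} choice, made in the introduction, consists of the parabolic subsystems only. One may also take all subsystems of rank two, as in \cite{BFP}; for Weyl groups this gives the algebras of \cite{BB,La}. In types $A,D,E,H$ there is only one choice.

In the triangular case, the $2m$ positive systems of a member of $\cD$ give equivalent relations. Indeed, replacing $(\beta_1,\dots,\beta_m)$ by $(\beta_2,\dots,\beta_m,-\beta_1)$ does not change the left side of \eqref{cyb}, and it multiplies \eqref{qyb} by $R_{\beta_1}^{-1}$ on both sides.

\subsection{Admissible subsystems}
A subsystem $\Psi$ is \emph{admissible} if $\Psi\cap P\in\cD$ for every plane $P$ spanned by two roots of $\Psi$. Parabolic subsystems are admissible. So is the intersection of an admissible subsystem with a subspace. For finite $W$ put
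$$
P_W(t)=\sum_\Psi t^{\rk\Psi},\qquad Q_W(t)=\sum_\Psi |W_\Psi|\,t^{\rk\Psi},
$$
where both sums are over admissible subsystems.

Let $\omega$ be a linear form on $E$ which vanishes on no root, and let $\Phi_\omega=\{\alpha\in\Phi:\omega(\alpha)>0\}$. Every subsystem $\Psi$ has the positive system $\Psi\cap\Phi_\omega$; let $\Delta(\Psi)$ be its set of simple roots. Let $\Gamma_\omega$ be the graph with vertex set $\Phi_\omega$ and edges $\Delta(\Psi)$, $\Psi\in\cD$.

\section{The Koszulity and Hilbert series of $U(\tr_W)$, $U(\qtr_W)$}

We work over an arbitrary field $\kk$. Consider the following condition.
\begin{itemize}
\item[$(*)$] Every irreducible standard parabolic subgroup of $W$ in which all $m_{ss'}$ are finite is finite, affine, or of rank three.
\end{itemize}
It holds for finite and affine groups, for all groups of rank at most three, and for all groups of FC type, in particular for right-angled ones.

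\begin{theorem}\label{main}
(i) If $W$ satisfies $(*)$, then $U(\tr_W)$ is Koszul, and $H_d(\tr_W,\kk)$ has a basis indexed by the admissible subsystems of rank $d$.

(ii) Let $W$ be finite or affine, and let $\omega$ vanish on the radical of $E$. Call two words in the $r_\alpha$, $\alpha\in\Phi_\omega$, equivalent if they are related by interchanges of consecutive letters which are adjacent in $\Gamma_\omega$. Then any set of representatives of the equivalence classes is a basis of $U(\tr_W)$.

(iii) If $W$ is finite, the Hilbert series of $U(\tr_W)$ is $1/P_W(-t)$. For the standard $\cD$ we have $P_{I_2(m)}=1+mt+t^2$ and
\begin{align*}
\sum_{n\ge0}P_{B_n}(t)\frac{u^n}{n!}&=\exp\Big(\frac{e^{2tu}-1}{2t}+tu\Big),\\
\sum_{n\ge0}P_{D_n}(t)\frac{u^n}{n!}&=\exp\Big(\frac{e^{2tu}-1}{2t}+e^{tu}-1-tu\Big).
\end{align*}
In the exceptional types the coefficients of $P_W$ are as follows.
$$
\begin{array}{c|l}
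H_3&1,\ 15,\ 31,\ 6\\
H_4&1,\ 60,\ 722,\ 1620,\ 357\\
F_4&1,\ 24,\ 122,\ 120,\ 17\\
E_6&1,\ 36,\ 390,\ 1530,\ 2136,\ 909,\ 77\\
E_7&1,\ 63,\ 1281,\ 10395,\ 34356,\ 43050,\ 17249,\ 1516\\
E_8&1,\ 120,\ 4900,\ 85680,\ 670992,\ 2280600,\ 3062900,\ 1354320,\ 132462
\end{array}
$$
\end{theorem}

\begin{theorem}\label{mainq}
Let $W$ be finite and $\cD$ standard. The following are equivalent.

(a) $U(\qtr_W)$ is Koszul with Hilbert series $1/Q_W(-t)$.

(b) $H_d(\qtr_W,\kk)=0$ for $d>\rk W$.

(c) Every admissible subsystem is parabolic.

(d) Every irreducible factor of $W$ is of type $A$, $B$ or $I_2(m)$.

Moreover, $Q_{B_n}=\sum_{d}\binom nd^2d!\,(2t)^d$ and $Q_{I_2(m)}=1+2mt+2mt^2$.
\end{theorem}

For $W=S_n$, the polynomials $P_W$ and $Q_W$ count partitions of an $n$-element set into subsets and into ordered subsets. So we recover \cite[Theorem 3.1]{BEER}. For finite $W$ the group $\QTr_W$ has cohomological dimension $\rk W$ \cite{BPT,Ga}. Thus, when (d) fails, the Lie algebra and the group have different cohomology.

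\section{Proofs of Theorems \ref{main} and \ref{mainq}}

\subsection{Koszul complexes and degenerations}
Let $U=T(V)/(\cR)$ be a quadratic algebra, with $V$ of any dimension. Put
$$
C_d=\bigcap_{i+j=d-2}V^{\otimes i}\otimes\cR\otimes V^{\otimes j},
$$
so that $C_0=\kk$, $C_1=V$, $C_2=\cR$. The Koszul complex is $U\otimes C_\bullet$; its differential moves the first tensor factor of $C_d$ into $U$.

We use the following standard facts (\cite[Chapter 3]{LV}, \cite[Chapters 1, 2]{PP}). The space $C_d$ is the part of $\Tor_d^U(\kk,\kk)$ of internal degree $d$. The algebra $U$ is Koszul if and only if the Koszul complex is a resolution of $\kk$, and if and only if the cobar complex
\begin{equation}\label{cobar}
0\to C_d\to\bigoplus_{\substack{d_1+d_2=d\\ d_1,d_2>0}}C_{d_1}\otimes C_{d_2}\to\dots\to V^{\otimes d}\to U_d\to0
\end{equation}
is exact for all $d\ge1$. In that case $\Tor_d^U(\kk,\kk)=C_d$, and for $\dim V<\infty$ the Hilbert series of $U$ is $1/\sum_d\dim C_d\,(-t)^d$.

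Let $X$ be a basis of $V$, and $\Gamma$ a graph with vertex set $X$. Let $\cR^0$ be spanned by the commutators $[x,y]$ of adjacent vertices. The algebra $U^0=T(V)/(\cR^0)$ is Koszul, by Fr\"oberg's theorem \cite{Fr} and passage to a direct limit. Its space $C^0_d$ has a basis of antisymmetrized tensors $\Alt(T)$, where $T$ runs over the cliques of $\Gamma$ with $d$ vertices.

Give the elements of $X$ real weights, taking finitely many values. The weight of a monomial is the sum of the weights of its letters. The \emph{initial form} of a nonzero tensor is its component of lowest weight. For a subspace $N\subset V^{\otimes d}$, let $\init N$ be the span of the initial forms of its elements.

\begin{lemma}\label{degen}
Suppose that $\init\cR=\cR^0$. Then $\init C_d\subset C_d^0$. If equality holds for all $d$, then $U$ is Koszul, and any set of monomials which is a basis of $U^0$ is a basis of $U$.
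\end{lemma}

\begin{proof}
The operation $\init$ commutes with tensor products, which gives the inclusion. Now filter the terms of \eqref{cobar} other than $U_d$ by weight. The filtration is finite. In the case of equality, the associated graded complex is the corresponding complex for $U^0$. Hence \eqref{cobar} is exact, and the associated graded of $U_d$ is $U^0_d$.
\end{proof}

\subsection{The cycles}
Let $U$ be $U(\qtr_W)$ or $U(\tr_W)$, with $V$ its component of degree one. Let $\Psi$ be an admissible subsystem of rank $d$, with a positive system $\Psi^+$. Orient $\Span\Psi$, and put
$$
c(\Psi^+)=\sum\sgn(\gamma_1,\dots,\gamma_d)\,r_{\gamma_1}\otimes\dots\otimes r_{\gamma_d}.
$$
The sum is over all ordered bases of $\Span\Psi$ contained in $\Psi^+$, and $\sgn$ is the orientation of the basis. In the triangular case this does not depend on $\Psi^+$, and we write $c(\Psi)$. For $d=2$ it is the left side of \eqref{cyb}, up to sign.

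\begin{lemma}\label{cycles}
The elements $c(\Psi^+)$ of degree $d$ (in the triangular case, the elements $c(\Psi)$) are linearly independent. Their span $C'_d$ satisfies $C'_{i+j}\subset C'_i\otimes C'_j$ and $C'_d\subset C_d$.
\end{lemma}

\begin{proof}
Group the bases according to the span $F$ of their first $i$ vectors and the span $F'$ of their last $j$ vectors. This gives
\begin{equation}\label{cop}
c(\Psi^+)=\sum_{F\oplus F'=\Span\Psi}\pm\,c(\Psi^+\cap F)\otimes c(\Psi^+\cap F'),
\end{equation}
where $F,F'$ are spanned by roots of $\Psi$ and have dimensions $i,j$. The first inclusion follows. It implies the second, because $C'_2=\cR$.

A monomial formed by the simple roots of $\Psi^+$ occurs in $c(\Psi^+)$ with coefficient $\pm1$. It occurs in $c(\Psi_1^+)$ only if $\Psi^+\subset\Psi_1^+$, or, in the triangular case, only if $\Psi\subset\Psi_1$. So the elements are independent by triangularity.
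\end{proof}

\subsection{The triangular case}
Here $U=U(\tr_W)$. Let $K(W)=U\otimes C'_\bullet$. This is a subcomplex of the Koszul complex, and agrees with it in degrees $\le2$. So $H_0(K(W))=\kk$ and $H_1(K(W))=0$.

If $K(W)$ is exact in degrees $\ge2$, then it is a linear free resolution of $\kk$. In that case $U$ is Koszul and $C'=C$, which is Theorem \ref{main}(i).

Given $\omega$, take the basis $r_\alpha$, $\alpha\in\Phi_\omega$, of $V$, and give $r_\alpha$ the weight $\omega(\alpha)$.

\begin{lemma}\label{lowest}
The initial form of $c(\Psi)$ is $\pm\Alt(\Delta(\Psi))$.
\end{lemma}

\begin{proof}
We first recall why the nonzero coefficients of a positive root of $\Psi$ in the basis $\Delta(\Psi)$ are at least $1$ (cf.\ \cite{Br}). In rank two they have the form $\sin(j\pi/m)/\sin(\pi/m)$ with $0<j<m$, so this is clear.

In general, let $\gamma$ be positive and not simple, and choose a simple root $\alpha$ with $(\alpha,\gamma)>0$. In $\Psi\cap\Span(\alpha,\gamma)$ the root $\alpha$ is simple, so $\gamma$ is not. Hence $\gamma=a\alpha+b\gamma'$ with $a,b\ge1$ and $\gamma'$ a positive root of $\Psi$. As $\omega(\gamma')<\omega(\gamma)$, the claim follows by induction.

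Now let $\gamma_1,\dots,\gamma_d$ be a basis of positive roots. Its matrix of coefficients is nonsingular, so the simple roots can be numbered in such a way that $\alpha_i$ occurs in $\gamma_i$. Then $\omega(\gamma_i)\ge\omega(\alpha_i)$, with equality only if $\gamma_i=\alpha_i$.
\end{proof}

A subsystem is determined by its simple roots. So distinct members of $\cD$ give distinct edges of $\Gamma_\omega$, and $\init\cR$ is spanned by the commutators along these edges. We prove the exactness of $K(W)$ in three steps.

\medskip
\emph{Step 1: finite and affine groups.} The form on $E$ is positive semidefinite, and $\Phi$ has finite image in the quotient $\bar E$ of $E$ by the radical. Choose $\omega$ to factor through $\bar E$. Then it takes finitely many values on $\Phi$.

We claim that every clique $T$ of $\Gamma_\omega$ is $\Delta(\Psi)$ for an admissible $\Psi$. The images in $\bar E$ of the elements of $T$ have pairwise nonpositive inner products and lie in an open half-space. So they are linearly independent. Thus the Gram matrix of $T$ is positive definite, and its off-diagonal entries have the form $-\cos(\pi/m)$. It follows that $\Span T$ is the geometric representation of a finite Coxeter group with simple roots $T$. The root system $\Psi$ of that group is a subsystem of $\Phi$, and $\Delta(\Psi)=T$.

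If a plane $P$ is spanned by roots of $\Psi$, then $\Psi\cap P$ is $W_\Psi$-conjugate to the subsystem generated by two elements of $T$. These two form an edge, so that subsystem belongs to $\cD$. Since $\cD$ is $W$-stable, $\Psi$ is admissible.

The claim and Lemmas \ref{cycles} and \ref{lowest} give $C^0_d\subset\init C'_d\subset\init C_d$. By Lemma \ref{degen}, $U$ is Koszul and all three spaces are equal, so $C'=C$. Hence $K(W)$ is exact in positive degrees. Lemma \ref{degen} also gives Theorem \ref{main}(ii).

\medskip
\emph{Step 2: rank three.} Suppose that $|S|=3$, all $m_{ss'}$ are finite, and $W$ is neither finite nor affine. Then $E$ has signature $(2,1)$, so $C'_d=0$ for $d\ge3$. Take $\omega=(v,\cdot)$, where $(v,v)>0$ and $v$ is orthogonal to no root.

We claim that $\Gamma_\omega$ has no triangle $\{\alpha_1,\alpha_2,\alpha_3\}$. Three such roots cannot lie in one positive definite plane, by the half-space argument of Step 1. So they form a basis of $E$, and their Gram matrix $G=(g_{ij})$ has negative determinant. For $\{i,j,l\}=\{1,2,3\}$, the cofactors of $G$ are $1-g_{jl}^2>0$ and $g_{il}g_{jl}-g_{ij}\ge0$. Therefore
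$$
(v,v)=\sum_{i,j}(G^{-1})_{ij}\,\omega(\alpha_i)\,\omega(\alpha_j)<0,
$$
a contradiction.

For a finite set $X\subset\Phi_\omega$, let $V_X$ be the span of the corresponding generators. Let $\cR_X$ be the span of the $c(\Psi)$ with $\Psi\in\cD$ and $\Psi\cap\Phi_\omega\subset X$. Lemma \ref{degen} applies to $U_X=T(V_X)/(\cR_X)$, with a graph without triangles, so that $C_d=C^0_d=0$ for $d\ge3$. Thus $U_X\otimes\cR_X\to U_X\otimes V_X$ is injective. In the direct limit over $X$ we get $H_2(K(W))=0$.

\medskip
\emph{Step 3: products and amalgams.} Assume $(*)$ and use induction on $|S|$. The reduction is modelled on the one for the $K(\pi,1)$ problem in \cite{GP}.

If $W=W_1\times W_2$, then $\tr_W=\tr_{W_1}\times\tr_{W_2}$, and the admissible subsystems of $W$ are the unions of those of the factors. The signed shuffle product identifies $K(W_1)\otimes K(W_2)$ with $K(W)$. Together with Steps 1 and 2, this settles the case in which all $m_{ss'}$ are finite.

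Suppose now that $m_{ss'}=\infty$. Then $W$ is the amalgam of $W_{S\setminus\{s\}}$ and $W_{S\setminus\{s'\}}$ over their intersection, so it acts on the Bass--Serre tree. For a vertex or an edge $x$, the stabilizer $W_x$ is a proper parabolic subgroup. Its root system $\Phi_x$ satisfies $\Phi_x=\Phi\cap\Span\Phi_x$. We equip it with the members of $\cD$ that it contains.

A member of $\cD$ not contained in $\Phi_x$ meets it in at most one pair $\pm\alpha$. Hence killing the generators outside $\Phi_x$ gives a left inverse of $\tr_{W_x}\to\tr_W$. By the PBW theorem, $U$ is a free right $U(\tr_{W_x})$-module. So, by induction, the complex
$$
K_x=U\otimes_{U(\tr_{W_x})}K(W_x)
$$
has homology only in degree $0$. It is the subcomplex of $K(W)$ spanned over $U$ by the $c(\Psi)$ with $\Psi\subset\Phi_x$.

For a given $\Psi$, the $x$ with $\Psi\subset\Phi_x$ form the fixed set of the finite group $W_\Psi$, which is a nonempty subtree. The augmented chain complex of a tree is exact. Summing over admissible $\Psi$, we obtain an exact sequence of complexes
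$$
0\to\bigoplus_{\text{edges }e}K_e\to\bigoplus_{\text{vertices }v}K_v\to K(W)\to0 .
$$
Its long exact sequence gives $H_d(K(W))=0$ for $d\ge2$. This proves Theorem \ref{main}(i).

\subsection{The quasitriangular case}
Here $W$ is finite, $\cD$ is standard, and $U=U(\qtr_W)$. Put $t_\alpha=r_\alpha+r_{-\alpha}$.

List the roots of a member of $\cD$ in circular order as $\beta_i$, $i\in\ZZ/2m$, and write $r_i,t_i$ for $r_{\beta_i},t_{\beta_i}$. Let $Y_i$ be the left side of \eqref{cyb} for $\beta_i,\dots,\beta_{i+m-1}$. Then
\begin{equation}\label{half}
Y_i-Y_{i+1}=[t_i,\ r_{i+1}+\dots+r_{i+m-1}].
\end{equation}
Adding the same identity with $i+m$ in place of $i$, we find that
\begin{equation}\label{central}
[t_i,\ t_1+\dots+t_m]\in\cR .
\end{equation}

\emph{(a)$\Rightarrow$(b).} This holds because $Q_W$ has degree $\rk W$.

\medskip
\emph{(b)$\Rightarrow$(c).} The argument is related to Falk's use of line-closed sets \cite{Fa}. For admissible $\Psi$ put $z_\Psi=\sum_{\alpha\in\Psi}r_\alpha$. Summing \eqref{central} over the planes of $\Psi$ through a root $\beta\in\Psi$, we see that $z_\Psi$ commutes with $t_\beta$. Hence a strictly increasing chain of $d$ nonempty admissible subsystems gives $d$ linearly independent commuting elements of $V$. Their antisymmetrized product is a nonzero element of $C_d$, so $H_d(\qtr_W,\kk)\ne0$.

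Suppose that $\Psi$ is admissible and not parabolic. Take a chain of intersections of $\Psi$ with subspaces, of ranks $1,\dots,\rk\Psi$. Continue it by a chain of parabolic subsystems of ranks $\rk\Psi,\dots,\rk W$, starting with $\Phi\cap\Span\Psi$. This chain has $\rk W+1$ terms, contrary to (b).

\medskip
\emph{(c)$\Rightarrow$(d).} If (d) fails, then $\Phi$ has a parabolic subsystem of type $D_4$, $H_3$ or $F_4$. These contain proper subsystems of the same rank, of types $A_1^4$, $A_1^3$ and $A_2\times A_2$ respectively. The first two are admissible, because every subsystem of rank two in $D_4$ or $H_3$ is parabolic.

For the third, use the crystallographic root lengths, in which one factor $A_2$ is long and the other is short. Each factor is parabolic, since $F_4$ contains no $G_2$. A long root and a short root which are orthogonal lie in no $B_2$, so they form a parabolic $A_1\times A_1$. Thus this subsystem is admissible too.

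\medskip
\emph{(d)$\Rightarrow$(a).} Fix a positive system $\Phi^+$ and number its elements $1,\dots,N$, in an order specified below. Use the basis $r_\alpha,t_\alpha$ $(\alpha\in\Phi^+)$ of $V$. If $\alpha$ has number $j$, give $r_\alpha$ weight $j$ and $t_\alpha$ weight $N+j$.

Let a member of $\cD$ have $m$ positive roots, of which $\mu$ is the first and $\nu$ the second in this order. Consider the relation \eqref{cyb} for these positive roots, and the relations \eqref{half} and \eqref{central}. Since $r_{-\alpha}=t_\alpha-r_\alpha$, their initial forms include, up to sign,
\begin{equation}\label{edges}
[r_\mu,r_\nu],\qquad [t_\mu,r_\nu],\qquad [r_\mu,t_\beta],\qquad [t_\mu,t_\beta],
\end{equation}
where $\beta\neq\mu$ runs over the other positive roots of the member. These are $2m$ independent elements, and the member has $2m$ defining relations. Distinct members involve distinct pairs of roots. So $\init\cR=\cR^0$ for the graph $\Gamma$ whose edges are the pairs \eqref{edges}.

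We claim that, for a suitable order,
\begin{equation}\label{count}
\sum_{T\text{ a clique of }\Gamma}t^{|T|}=\sum_{\Psi\text{ parabolic}}|W_\Psi|\,t^{\rk\Psi}.
\end{equation}
Let $q_d$ be the coefficient of $t^d$ in $Q_W$. Granting \eqref{count}, Lemmas \ref{degen} and \ref{cycles} give
$$
q_d=\dim C'_d\le\dim C_d\le\dim C^0_d\le q_d .
$$
Thus equality holds throughout, $C'=C$, and (a) follows from Lemma \ref{degen}.

For $m=2$, all four pairs occur in \eqref{edges}. So both sides of \eqref{count} are multiplicative in $W$, and we may assume that $W$ is irreducible. In type $I_2(m)$, for any order, $\Gamma$ is bipartite with $2m$ vertices and $2m$ edges, as required.

In type $B_n$, represent the positive roots by arcs on the points $0,1,\dots,n$. The root $e_j$ is the arc $(0,j)$, and the roots proportional to $e_i\pm e_j$, $i<j$, are two signed arcs $(i,j)$. Call $i$ the \emph{bottom} and $j$ the \emph{top} of $(i,j)$. Order the arcs lexicographically, breaking ties arbitrarily.

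A member of $\cD$ either consists of two disjoint arcs, or is supported on three points $i<j<l$. In the latter case $\mu=(i,j)$, $\nu=(i,l)$, and the remaining roots are arcs $(j,l)$. So \eqref{edges} gives the following rule. Two generators are adjacent unless their arcs have the same top, or one of them is an $r_\beta$ and the bottom of $\beta$ is the top of the other arc.

A clique is therefore a forest of arcs in which each point is the top of at most one arc. Each arc is marked $r$ or $t$, and the mark $r$ is allowed only if the bottom of the arc is the least point of its tree. The roots of the forest are independent and span a parabolic subsystem $\Psi$. The tree consisting of $0$ and $p$ other points gives a factor $B_p$. Any other tree, with $q$ points, gives a factor $A_{q-1}$.

Fix $\Psi$ and count the cliques which span it.
\begin{itemize}
\item In the factor $B_p$, the $l$-th nonzero point is joined to $0$ with one of two marks, or to one of $l-1$ earlier points with one of two signs. This gives $\prod_{l=1}^p2l=2^pp!$ choices.
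\item In a factor $A_{q-1}$ the signs are determined by $\Psi$. The $l$-th point, $l\ge2$, is joined to the first with one of two marks, or to one of the $l-2$ other earlier points. This gives $q!$ choices.
\end{itemize}
The total is $|W_\Psi|$, which proves \eqref{count}. Type $A$ is the same, without signs and without the point $0$.

\subsection{The explicit formulas}
The first assertion of Theorem \ref{main}(iii) follows from part (i), so it remains to count admissible subsystems for the standard $\cD$. Type $I_2(m)$ is immediate.

In type $B_n$ they are parabolic, by Theorem \ref{mainq}. Such a subsystem is given by a subset of $\{1,\dots,n\}$ of size $p\ge0$ carrying $B_p$, and a partition of the rest into blocks. A block of size $q$ carries $A_{q-1}$ in one of $2^{q-1}$ ways. The exponential formula gives the series for $P_{B_n}$, and also
$$
\sum_{n\ge0}Q_{B_n}(t)\frac{u^n}{n!}=\frac1{1-2tu}\exp\frac{u}{1-2tu}.
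$$
Expanding this yields the formula for $Q_{B_n}$.

In types $D,E,H$ every subsystem is admissible, so $P_W$ counts all reflection subgroups by rank. In type $D_n$, a subsystem is given by a partition into blocks, each of which carries either $A_{q-1}$ as above or, for $q\ge2$, $D_q$. This gives the series for $P_{D_n}$. The rows for $E$ and $H$ are sums of the class sizes tabulated in \cite{DPR}.

In type $F_4$, the numbers of parabolic subsystems of ranks $0,\dots,4$ are $1,24,122,120,1$. Admissible subsystems of rank $\le3$ are parabolic, by Theorem \ref{mainq} applied to proper parabolic subgroups. Two orthogonal roots of equal length lie in a $B_2$. So the simple roots of an admissible subsystem of rank $4$ are two joined long roots and two joined short roots. Besides $F_4$ itself, this leaves the $16$ subsystems $A_2\times A_2$. Theorems \ref{main} and \ref{mainq} are proved.

\begin{question}
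Is $U(\tr_W)$ Koszul for every Coxeter group? By Step 3, it suffices to prove that $K(W)$ is a resolution when $W$ is irreducible and all $m_{ss'}$ are finite.
\end{question}

\section{The lower central series of the groups $\Tr_W$, $\QTr_W$}

Let $(G,\g)$ be either $(\Tr_W,\tr_W)$, with $W$ satisfying $(*)$, or $(\QTr_W,\qtr_W)$, with $W$ satisfying the conditions of Theorem \ref{mainq}. Let $\g_\ZZ$ be the Lie ring with the same presentation as $\g$, and let $G=G_1\supset G_2\supset\cdots$ be the lower central series.

\begin{theorem}\label{lcs}
The map $r_\alpha\mapsto R_\alpha$ defines an isomorphism $\g_\ZZ\to\bigoplus_dG_d/G_{d+1}$, and the groups $G_d/G_{d+1}$ are torsion-free. If $W$ is finite, their ranks $\phi_d$ are determined by
$$
\prod_{d\ge1}(1-t^d)^{\phi_d}=
\begin{cases}P_W(-t),&G=\Tr_W,\\ Q_W(-t),&G=\QTr_W.\end{cases}
$$
\end{theorem}

We take $\kk=\QQ$ and $U=U(\g)$. In the triangular case we use only the generators indexed by the standard positive roots, with one relation for each member of $\cD$. In both cases the defining relations of $G$ correspond to a basis of $\cR$.

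Let $F$ be the free group on the generators. For the basis element $y\in\cR$ given by \eqref{cyb}, let $f_y\in\QQ F$ be the difference of the two sides of \eqref{qyb}. Its lowest term in the variables $R_\alpha-1$ is $y$.

Let $I\subset\QQ G$ be the augmentation ideal. Fox calculus gives an exact sequence of left modules
$$
\QQ G\otimes\cR\xrightarrow{\ \partial_2\ }\QQ G\otimes V\xrightarrow{\ \partial_1\ }I\to0 .
$$
Here $\partial_1(1\otimes r_\alpha)=R_\alpha-1$ and $\partial_2(1\otimes y)=\partial f_y$, where $\partial$ sends $\sum a_\alpha(R_\alpha-1)\in\QQ F$ to $\sum a_\alpha\otimes r_\alpha$. Note that $\partial(uf_yv)=u\,\partial f_y$ for $u,v\in F$. Also $\partial f_y\in I\otimes V$, and its class in $(I/I^2)\otimes V=V\otimes V$ is $y$.

\begin{lemma}\label{lift}
Every element of $C_3\subset V\otimes\cR$ is the class modulo $I^2\otimes\cR$ of an element of $(I\otimes\cR)\cap\ker\partial_2$.
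\end{lemma}

\begin{proof}
Since $C_3=C'_3$, it suffices to treat $c(\Psi^+)$ for admissible $\Psi$ of rank three. Project $\Psi^+$ radially onto an affine plane in $\Span\Psi$, chosen so that no two of the lines spanned by the resulting points are parallel. The points on each such line $\ell$ form a positive system of a member of $\cD$.

A generic direction in the plane orders the points, and so defines a word $\prod R_\gamma$. Rotate the direction counterclockwise through a half-turn. For each line $\ell$ the word changes once, from $u_\ell w_\ell v_\ell$ to $u_\ell\bar w_\ell v_\ell$. Here $w_\ell$ is the product along $\ell$, and the bar denotes reversal. During the second half-turn the words are the reverses of those in the first.

Put $f_\ell=w_\ell-\bar w_\ell$, with lowest term $y_\ell$. After a full turn we are back at the initial word, so
$$
\sum_\ell\big(u_\ell f_\ell v_\ell-\bar v_\ell f_\ell\bar u_\ell\big)=0\quad\text{in }\QQ F.
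$$
Applying $\partial$, we see that $\sum_\ell(u_\ell-\bar v_\ell)\otimes y_\ell$ lies in $\ker\partial_2$. Its class in $V\otimes\cR$ is
$$
\sum_\ell\Big(\sum_{\gamma\text{ in }u_\ell}r_\gamma-\sum_{\gamma\text{ in }v_\ell}r_\gamma\Big)\otimes y_\ell .
$$
Orient $\ell$ by the order of the letters of $w_\ell$. Since the sense of rotation is fixed, the points of $u_\ell$ lie on the same side of $\ell$ for all $\ell$, and those of $v_\ell$ on the other side. Hence this class is $\pm c(\Psi^+)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lcs}]
We first show by induction that the natural surjections $U_d\to I^d/I^{d+1}$ are bijective. This is clear for $d\le1$.

Let $d\ge2$, and suppose that $x\in U_{d-1}\otimes V$ maps to zero in $I^d/I^{d+1}$. Since $I^{d+1}=\partial_1(I^d\otimes V)$, it has a lift $\tilde x\in I^{d-1}\otimes V$ with $\partial_1\tilde x=0$. Write $\tilde x=\partial_2z$, with $z\in I^e\otimes\cR$ for some $e\ge0$.

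If $e<d-2$, the induction hypothesis shows that the class of $z$ in $U_e\otimes\cR$ is a cycle of the Koszul complex. So it is the boundary of an element of $U_{e-1}\otimes C_3$. By Lemma \ref{lift}, we can subtract from $z$ an element of $\ker\partial_2$ with the same class, and so increase $e$. We may therefore assume that $e=d-2$. Then $x$ is a Koszul boundary, and its image in $U_d$ is zero. This completes the induction.

Next, $U(\g_\ZZ)$ is torsion-free. Indeed, by \eqref{cop} the $\ZZ$-spans of the elements $c(\Psi^+)$ form an integral version of \eqref{cobar}. It is a complex of free abelian groups whose last map has cokernel $U(\g_\ZZ)_d$. By Section 4, its reduction modulo any prime $p$ has homology only at the last term. The universal coefficient theorem then shows that $U(\g_\ZZ)_d$ has no $p$-torsion.

Every Lie ring embeds in its enveloping ring \cite{Ca}. So the composite
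$$
\g_\ZZ\to U(\g_\ZZ)\to U\cong\bigoplus_dI^d/I^{d+1}
$$
is injective. It factors through the natural surjection $\g_\ZZ\to\bigoplus_dG_d/G_{d+1}$, which is therefore an isomorphism of torsion-free groups. The product formula follows from the PBW theorem and the Hilbert series in Theorems \ref{main} and \ref{mainq}.
\end{proof}

\end{document}
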